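\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\stir}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\sgn}{sgn}

\title{One-face bipartite maps and the Harer-Zagier and Jackson formulas by two cancellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen used characters of the symmetric group to obtain an explicit formula for the number of one-face bipartite maps with given white vertex degrees and a given number of black vertices. An equivalent formula is due to Stanley. We give a short proof, valid for all degrees and all genera, in which one signed sum over pairs of permutations is evaluated in two ways. The only enumerative fact it needs is that the rising factorial counts permutations by cycles. It uses no characters, symmetric functions, matrix integrals, Eulerian tours or trees. Chen's dimension-reduction recursion and the Zagier-Stanley, Jackson and Harer-Zagier formulas then follow in a few lines each.
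\end{abstract}

\section{Introduction}

A bipartite map is a connected graph, with its vertices properly colored black and white, drawn on an orientable surface so that every face is a disk. Label its edges by $[n]=\{1,\ldots,n\}$. Reading the labels around the white vertices and around the black vertices gives two permutations $\sigma$ and $\pi$, and the cycles of $\sigma\pi$ describe the faces. Rooted maps with one face thus correspond to factorizations
$$
(1\ 2\ \cdots\ n)=\sigma\pi .
$$
The basic problem is to count these when the cycle-type $\gamma$ of $\sigma$ and the number $m$ of cycles of $\pi$ are prescribed. If all parts of $\gamma$ equal two, this is the problem of Harer and Zagier~\cite{HZ}. If only the number of parts is prescribed, the answer is Jackson's formula~\cite{jac88}.

Character theory has been applied to these questions by Jackson~\cite{jac87,jac88}, Zagier~\cite{zag}, Stanley~\cite{stan} and Pittel~\cite{pittel}. The main result of Chen~\cite[Thm.~4.1]{chen} is an explicit formula for arbitrary $\gamma$ and $m$. It is derived from a general character formula for permutation products and the Murnaghan-Nakayama rule. Stanley's equivalent result~\cite[Thm.~3.1]{stan} has the shortest earlier proof that we know. That proof rests on a Schur function identity in three alphabets, the character values at a full cycle, the hook-content formula and the generating function of the hook characters.

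There are also combinatorial approaches. Lass~\cite{lass} proved the Harer-Zagier formula by coloring vertices, passing to Eulerian tours and counting trees by means of the BEST theorem. Bernardi~\cite{ber}, Bernardi and Morales~\cite{BM} and Mui~\cite{mui} developed this method. Other bijections to decorated trees are due to Goulden and Nica~\cite{GN}, Morales and Vassilieva~\cite{MV}, and Chapuy, F\'eray and Fusy~\cite{CFF}. Recently, Dubach and Mai~\cite{DM} treated the case of equal parts using the eigenvalues of Ginibre matrices.

Here we work directly with cycle notation. We add a letter $0$, split the other letters into two sets, and permute each set together with $0$. When such pairs of permutations are suitably signed, grouping them by their product leaves only full cycles, while grouping them by the splitting leaves only unions of cycles of $\sigma$. Our contributions are the following:
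\begin{itemize}
\item[(i)] We obtain from these two cancellations a self-contained proof of Chen's formula in full generality (Theorem~\ref{thm:main});
\item[(ii)] We deduce character-free proofs of the formulas for $\gamma=[1^t,n-t]$ and $\gamma=[1^t,p,n-t-p]$, for which combinatorial proofs were requested in~\cite{chen}, and of the dimension-reduction recursion stated there;
\item[(iii)] We recover the formulas of Jackson and of Harer and Zagier.
\end{itemize}

The formulas themselves are all known, and the idea behind one of the cancellations is classical. Our signed sums are, up to sign, Young symmetrizers of hook shape. Lemma~\ref{lem:second} is a hook case of the relation between Young symmetrizers and content polynomials, for which Matsumoto and Wakayama~\cite[Prop.~3.1]{MW} gave an elementary proof. Its cancellation by a transposition goes back to the theory of these symmetrizers; see also F\'eray and \'Sniady~\cite{FS} for their use in computing characters. Lemma~\ref{lem:first} plays the role of the classical expansion of a power sum in hook Schur functions. What we have not found in the literature is the combination of the two lemmas, with the added letter at the corner of the hook, which makes characters unnecessary. Both are proved below from scratch.

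The paper is arranged as follows. Section~\ref{sec2} fixes notation. Section~\ref{sec3} contains the two cancellations. In Section~\ref{sec4} we combine them into the explicit formula and then derive its consequences.

\section{Review of permutations and cycles}\label{sec2}

Let $\Sym_U$ be the group of permutations of a finite set $U$, multiplied from right to left. For $\pi\in\Sym_U$, let $\ell(\pi)$ be the number of its cycles on $U$, so that $\sgn(\pi)=(-1)^{|U|-\ell(\pi)}$. We call $\pi$ a full cycle if $\ell(\pi)=1$. In a product, a permutation of a subset is understood to fix all other letters. For a partition $\gamma=[1^{a_1},\ldots,n^{a_n}]$ of $n$, the permutations of $[n]$ of cycle-type $\gamma$ form the conjugacy class $\C_\gamma$, of size $n!/z_\gamma$, where $z_\gamma=\prod_i i^{a_i}a_i!$. We write $[y^k]f$ for the coefficient of $y^k$ in $f$.

The signless Stirling number $\stir{k}{m}$ counts the permutations of $k$ letters with $m$ cycles. For $|U|=k\geq1$,
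\begin{align}
\sum_{\pi\in\Sym_U}x^{\ell(\pi)}&=x(x+1)\cdots(x+k-1),\label{eq:rise}\\
\sum_{\pi\in\Sym_U}\sgn(\pi)\,x^{\ell(\pi)}&=x(x-1)\cdots(x-k+1).\label{eq:fall}
\end{align}
The first identity holds because each new letter either forms its own cycle or is inserted after an old letter. Replacing $x$ by $-x$ gives the second. In particular, $[x^m]\binom{x}{k}=(-1)^{k-m}\stir{k}{m}/k!$.

For $\tau\in\Sym_U$ and $B\subseteq U$, let $\tau_B\in\Sym_B$ be obtained by erasing from the cycles of $\tau$ all letters outside $B$. Every $\beta\in\Sym_B$ satisfies
\begin{equation}\label{eq:erase}
\ell(\tau\beta)=\ell(\tau_B\beta)+\#\{\text{cycles of $\tau$ disjoint from $B$}\}.
\end{equation}
Indeed, $\tau\beta$ and $\tau$ agree outside $B$. So they have the same cycles disjoint from $B$, and starting from $b\in B$, the permutation $\tau\beta$ first returns to $B$ at $\tau_B(\beta(b))$.

\section{General permutation products}\label{sec3}

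Let $n\geq1$ and $U=\{0,1,\ldots,n\}$. For $S\subseteq[n]$, put
$$
A=S\cup\{0\},\qquad B=U\setminus S,
$$
so that $A\cap B=\{0\}$. We consider all triples $(S,\alpha,\beta)$ with $\alpha\in\Sym_A$ and $\beta\in\Sym_B$. Such a triple is given the sign
$$
\varepsilon(\alpha)=(-1)^{\ell(\alpha)-1}=(-1)^{|S|}\sgn(\alpha),
$$
that is, a factor $-1$ for each cycle of $\alpha$ on $A$ that does not contain $0$.

\begin{lemma}[Fixing the product]\label{lem:first}
Let $\omega\in\Sym_U$. The signs of the triples with $\alpha\beta=\omega$ add up to $n+1$ if $\omega$ is a full cycle, and to $0$ otherwise.
\end{lemma}

\begin{proof}
Multiplying $\alpha$ and $\beta$ joins their cycles through $0$,
$$
(0\ a_1\,\cdots\,a_p)\,(0\ b_1\,\cdots\,b_q)=(0\ b_1\,\cdots\,b_q\ a_1\,\cdots\,a_p)\qquad(p,q\geq0),
$$
and leaves their other cycles as they are. Choosing a triple with $\alpha\beta=\omega$ therefore amounts to cutting the cycle of $\omega$ through $0$ in this way, and giving each other cycle of $\omega$ either to $\beta$, with factor $1$, or to $\alpha$, with factor $-1$. If the cycle through $0$ has length $k$, there are $k$ cuts, and the signs add up to $k\,(1-1)^{\ell(\omega)-1}$.
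\end{proof}

\begin{lemma}[Fixing the set]\label{lem:second}
Let $\sigma\in\Sym_U$ fix $0$, and let $S\subseteq[n]$ have $s$ elements. If $S$ is a union of $j$ cycles of $\sigma$, then
$$
\sum_{\alpha\in\Sym_A}\sum_{\beta\in\Sym_B}\varepsilon(\alpha)\,x^{\ell(\sigma\alpha\beta)}=(-1)^j\,(n+1)!\binom{x+n-s}{n+1}.
$$
If $S$ is not a union of cycles of $\sigma$, the sum is $0$.
\end{lemma}

\begin{proof}
Let $c(\alpha)$ be the number of cycles of $\sigma\alpha$ contained in $S$. As $\beta$ runs over $\Sym_B$, so does $(\sigma\alpha)_B\,\beta$. By eqs.~\eqref{eq:erase} and~\eqref{eq:rise}, the double sum equals
\begin{equation}\label{eq:half}
x(x+1)\cdots(x+n-s)\sum_{\alpha\in\Sym_A}\varepsilon(\alpha)\,x^{c(\alpha)}.
\end{equation}

Suppose $S$ is not a union of cycles of $\sigma$, and fix $a\in S$ with $\sigma(a)\notin S$. The involution $\alpha\mapsto(0\ a)\,\alpha$ reverses the sign. Its only effect on $\sigma\alpha$ is to exchange the two values $0$ and $\sigma(a)$. Both lie outside $S$, so the cycles contained in $S$ do not change. Hence the sum is $0$.

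Suppose $S$ is a union of $j$ cycles of $\sigma$. Then $\sigma\alpha$ restricts to a permutation $\rho=\sigma_A\alpha$ of $A$, which runs over $\Sym_A$ as $\alpha$ does. We have $c(\alpha)=\ell(\rho)-1$, and $\varepsilon(\alpha)=(-1)^j\sgn(\rho)$ because $\sgn(\sigma_A)=(-1)^{s-j}$. By eq.~\eqref{eq:fall}, the sum in~\eqref{eq:half} is $(-1)^j(x-1)\cdots(x-s)$. Thus~\eqref{eq:half} is $(-1)^j$ times the product of the $n+1$ consecutive factors $x-s,\ldots,x+n-s$.
\end{proof}

\section{One-face bipartite maps and maps}\label{sec4}

Let $\gamma=(\gamma_1,\ldots,\gamma_d)\vdash n$. As in~\cite{chen}, let $\mu_{n,m}(\gamma)$ be the number of factorizations $(1\ 2\ \cdots\ n)=\sigma\pi$ with $\sigma\in\C_\gamma$ and $\ell(\pi)=m$. The genus $g$ of the corresponding maps is given by $m=n+1-d-2g$. Put
$$
P_\gamma(x)=\frac{1}{|\C_\gamma|}\sum_{m\geq1}\mu_{n,m}(\gamma)\,x^m .
$$
Since $\C_\gamma$ is closed under inverses, $P_\gamma(x)$ is the average of $x^{\ell(\sigma\omega)}$ over $\sigma\in\C_\gamma$ for a fixed full cycle $\omega$. By conjugation we may instead fix any $\sigma\in\C_\gamma$ and average over $\omega$:
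\begin{equation}\label{eq:average}
(n-1)!\,P_\gamma(x)=\sum_{\omega\in\C_{(n)}}x^{\ell(\sigma\omega)}.
\end{equation}

\subsection{Explicit formulas}

\begin{theorem}[General explicit formula~\cite{chen,stan}]\label{thm:main}
For every $\gamma=(\gamma_1,\ldots,\gamma_d)\vdash n$,
\begin{equation}\label{eq:gf}
P_\gamma(x)=[y^{n+1}]\,(1+y)^x\prod_{i=1}^d\big((1+y)^{\gamma_i}-1\big).
\end{equation}
Equivalently, for every $m\geq1$,
\begin{equation}\label{eq:main}
\mu_{n,m}(\gamma)=|\C_\gamma|\sum_{k=0}^{n-m}\frac{(-1)^k\stir{m+k}{m}}{(m+k)!}
\sum_{\substack{k_1+\cdots+k_d=n-m-k+1\\ k_1,\ldots,k_d>0}}\ \prod_{i=1}^d\binom{\gamma_i}{k_i}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $\sigma\in\C_\gamma$, extend it by $\sigma(0)=0$, and let
$$
Z=\sum_{(S,\alpha,\beta)}\varepsilon(\alpha)\,x^{\ell(\sigma\alpha\beta)}.
$$
By Lemma~\ref{lem:first}, $Z$ is $n+1$ times the sum of $x^{\ell(\sigma\omega)}$ over the full cycles $\omega$ of $U$. Erasing $0$ maps these $n$-to-one onto the full cycles of $[n]$. It also preserves $\ell(\sigma\omega)=\ell(\omega\sigma)$, by eq.~\eqref{eq:erase} with $\tau=\omega$, $\beta=\sigma$ and $B=[n]$. So eq.~\eqref{eq:average} gives $Z=(n+1)!\,P_\gamma(x)$. Evaluating $Z$ by Lemma~\ref{lem:second} instead, we obtain
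\begin{equation}\label{eq:alt}
P_\gamma(x)=\sum_{I\subseteq[d]}(-1)^{|I|}\binom{x+n-\sum_{i\in I}\gamma_i}{n+1}.
\end{equation}
This is eq.~\eqref{eq:gf} with the product multiplied out.

To get eq.~\eqref{eq:main}, expand $(1+y)^x=\sum_r\binom{x}{r}y^r$ in eq.~\eqref{eq:gf}. The product has degree $n$ and no constant term, so only $1\leq r\leq n$ contribute. Now take the coefficient of $x^m$ and write $r=m+k$.
\end{proof}

Eq.~\eqref{eq:main} is Chen's statement, and eq.~\eqref{eq:alt} is the form given by Stanley in the note after~\cite[Thm.~3.1]{stan}. The proof of the main result is now complete, and the rest of the paper consists of applications.

A part equal to $1$ contributes a factor $y$ to eq.~\eqref{eq:gf}, so adding such parts to $\gamma$ does not change $P_\gamma$. This gives the two families considered in~\cite{chen}.

\begin{corollary}\label{cor:families}
Let $t\geq0$, $N=n-t\geq1$ and $m\geq1$.
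\begin{itemize}
\item[(a)] For $\gamma=[1^t,N]$, we have $\mu_{n,m}(\gamma)=0$ if $N-m$ is odd, and otherwise
$$
\mu_{n,m}(\gamma)=\frac{2\,|\C_\gamma|}{(N+1)!}\stir{N+1}{m}.
$$
\item[(b)] For $\gamma=[1^t,p,N-p]$ with $0<p<N$, we have $\mu_{n,m}(\gamma)=0$ if $N-m$ is even, and otherwise
$$
\mu_{n,m}(\gamma)=-2\,|\C_\gamma|\sum_{j=m}^{N}\frac{(-1)^{j-m}}{j!}\binom{p}{N+1-j}\stir{j}{m}.
$$
\end{itemize}
\end{corollary}

\begin{proof}
In case (a), eq.~\eqref{eq:alt} for the partition $(N)$ gives $P_\gamma(x)=\binom{x+N}{N+1}-\binom{x}{N+1}$, and we apply eqs.~\eqref{eq:rise} and~\eqref{eq:fall}. In case (b), let
$$
R(x)=\binom{x+p}{N+1}-\binom{x}{N+1}=\sum_{j=1}^{N}\binom{p}{N+1-j}\binom{x}{j}.
$$
Since $\binom{a-x}{N+1}=(-1)^{N+1}\binom{x+N-a}{N+1}$, the four terms of eq.~\eqref{eq:alt} for the parts $p$ and $N-p$ add up to $(-1)^NR(-x)-R(x)$. Take the coefficient of $x^m$.
\end{proof}

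The case $t=0$ of (a) is the Zagier-Stanley formula~\cite{zag,stan}.

\subsection{A dimension-reduction recursion}

Let $S(l,r)$ denote the Stirling numbers of the second kind, and put
$$
\widetilde\mu_{n,m}(\gamma)=\frac{m!}{n!}\,\mu_{n,m}(\gamma),\qquad
\widetilde S_{m,i}(l)=\sum_{j=1}^{i}\binom{i}{j}\frac{(m+j-i)!\,S(l,m+j-i)}{l!},
$$
where terms with $m+j-i\leq0$ are omitted.

\begin{theorem}[Chen~\cite{chen}]
Suppose $\gamma\vdash n$ has at least two parts, of which $a_i>0$ are equal to $i$. Let $\gamma'$ be obtained by removing one part $i$. Then, for $m\geq1$,
$$
\widetilde\mu_{n,m}(\gamma)=-\sum_{l>m}\widetilde S_{m,1}(l)\,\widetilde\mu_{n,l}(\gamma)
+\frac{1}{ia_i}\sum_{l>0}\widetilde S_{m,i}(l)\,\widetilde\mu_{n-i,l}(\gamma').
$$
\end{theorem}

\begin{proof}
Let $w_r(\gamma)=z_\gamma^{-1}[y^{n+1-r}]\prod_h\big((1+y)^{\gamma_h}-1\big)$, which vanishes for $r\leq0$. Splitting off the factor $(1+y)^i-1$ and using $z_\gamma=ia_iz_{\gamma'}$ gives
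$$
w_m(\gamma)=\frac1{ia_i}\sum_{j=1}^i\binom ij\,w_{m+j-i}(\gamma').
$$
For $r\geq1$, eq.~\eqref{eq:gf} shows that $w_r(\gamma)$ is the coefficient of $\binom xr$ in $P_\gamma(x)/z_\gamma=\sum_l\widetilde\mu_{n,l}(\gamma)\,x^l/l!$. As $x^l=\sum_r r!\,S(l,r)\binom xr$, we get $w_r(\gamma)=\sum_{l\geq r}\frac{r!\,S(l,r)}{l!}\,\widetilde\mu_{n,l}(\gamma)$. Substitute this on both sides, and isolate the term $l=m$ on the left.
\end{proof}

\subsection{Jackson's formula}

\begin{theorem}[Jackson~\cite{jac88}]
For $n\geq1$,
$$
\sum_{\sigma\pi=(1\,2\,\cdots\,n)}z^{\ell(\sigma)}x^{\ell(\pi)}
=n!\sum_{r=1}^n\binom{n-1}{r-1}\binom xr\binom{z+n-r}{n-r+1}.
$$
\end{theorem}

\begin{proof}
For $\sigma\in\C_\gamma$, the coefficient of $y^k$ in $\prod_i((1+y)^{\gamma_i}-1)$ counts the $k$-subsets $T$ of $[n]$ that meet every cycle of $\sigma$. By eq.~\eqref{eq:gf}, the coefficient of $\binom xr$ on the left is therefore the sum of $z^{\ell(\sigma)}$ over all such pairs $(\sigma,T)$ with $\sigma\in\Sym_{[n]}$ and $k=n+1-r$. To build a pair, choose $T$, choose $\sigma_T$, and insert the other letters in increasing order, each after a letter already present. By eq.~\eqref{eq:rise}, the total is
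\[
\binom nk\cdot k!\binom{z+k-1}{k}\cdot\frac{(n-1)!}{(k-1)!}=n!\binom{n-1}{r-1}\binom{z+n-r}{n-r+1}.\qedhere
\]
\end{proof}

\subsection{The Harer-Zagier formula}

The number of rooted one-face maps with $n$ edges and genus $g$ is $\xi_{n,g}=\mu_{2n,\,n+1-2g}([2^n])$.

\begin{corollary}[Harer and Zagier~\cite{HZ}]
For $n\geq1$,
$$
\sum_{g\geq0}\xi_{n,g}\,x^{n+1-2g}=(2n-1)!!\sum_{r\geq1}2^{r-1}\binom{n}{r-1}\binom xr .
$$
\end{corollary}

\begin{proof}
We have $|\C_{[2^n]}|=(2n-1)!!$. Since $(1+y)^2-1=y(2+y)$, eq.~\eqref{eq:gf} reads $P_{[2^n]}(x)=[y^{n+1}](1+y)^x(2+y)^n$, and we expand both factors.
\end{proof}

\subsection*{Open problems}

Our proof of Corollary~\ref{cor:families} is elementary but involves signs, so it does not supply a direct bijection for part (b). One may also ask whether a sieve as simple as Lemma~\ref{lem:first} leads to explicit formulas for maps with two faces.

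\end{document}
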